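\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ep}{\epsilon}
\newcommand{\h}{\hbar}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

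\begin{document}

\centerline{\LARGE \bf A Short Proof of the Duality Principle}
\bigskip
\centerline{\LARGE \bf for Projective Homogeneous Spaces}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the quantum duality principle of
Ciccoli, Fioresi and Gavarini for quantum projective homogeneous spaces.
The proof uses no topological bases, and it shows that the Ore condition on
the quantum section can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

A coisotropic subgroup $H$ of a Poisson group $G$ has a dual. The
annihilator $\fh^\perp$ of its Lie algebra is a Lie subalgebra of $\fg^*$,
and it corresponds to a coisotropic subgroup $H^\perp$ of a dual Poisson
group $G^*$. Geometrically, $\fh^\perp$ is the cotangent space of $G/H$ at
the base point.

\medskip

The quantum duality principle (QDP) lifts this picture to quantum groups.
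For groups it is due to Drinfeld \cite{dr}, with proofs and a global
version by Gavarini \cite{ga1,ga2}: if one divides the augmentation ideal of
$\cO_q(G)$ by $q-1$, the resulting elements generate a quantization
$\cO_q(G)^\vee$ of $U(\fg^*)$. Ciccoli and Gavarini \cite{cg1,cg2} applied
the same operation to algebras of invariant functions, first in formal and
then in global geometry.

\medskip

A projective quotient has too few invariant functions for this purpose.
Fioresi and Gavarini \cite{fg}, for Grassmannians, and Ciccoli, Fioresi and
Gavarini \cite{cfg}, in general, start instead from a graded algebra
$\cO_q(G/H)$ of semi-invariants. They localize it at a quantum section $d$,
take the part of degree zero, divide its augmentation ideal by $q-1$, and
complete. The main theorem of \cite{cfg} (Theorem 4.11 there) states that
the outcome $\widehat{\cO_q}(G/H)^\vee$ quantizes $U(\fh^\perp)$ as a
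subalgebra and left coideal of $U(\fg^*)$.

\medskip

The proof in \cite{cfg} works with two topologies, the $(q-1)$--adic one and
the one defined by the augmentation ideal. It describes four completed
algebras by topological bases of monomials, relying on \cite{ga2,ga3}, and
compares these bases. It then extends the coproduct to $d^{-1}$ in one
topology and transfers the result to the other. The later paper \cite{cg2}
refers to \cite{cfg} for the projective case, and we know of no other proof.

\medskip

Our aim is to prove the theorem with the $(q-1)$--adic topology alone, and
with no description of the completed algebras. There are three steps.

\medskip

{\it (1)} \ The QDP for $G$ follows from the fact that the powers of the
ideal of a smooth point are its symmetric powers.

\smallskip

{\it (2)} \ The specialization of $\cO_q(G/H)^\vee$ is a quotient of
$U(\fh^\perp)$, and it maps to $U(\fg^*)$. The composite is injective by the
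Poincar\'e--Birkhoff--Witt (PBW) theorem. This gives at once the
semiclassical limit, the embedding into $\widehat{\cO_q}(G)^\vee$, and their
compatibility.

\smallskip

{\it (3)} \ For a semi-invariant $b$ of degree $n$, the coproduct of
$b\,d^{-n}$ is the fraction $\Delta(b)\,\Delta(d^n)^{-1}$. Multiplying
numerator and denominator by $1\otimes d^{-n}$ gives the coideal property.

\medskip

The constructions are those of \cite{cfg}. So are the remark that $d$
becomes invertible after completion, and the idea of factoring $\Delta(d)$
in order to invert it. Lemma \ref{onto} is the easy half of the usual proof
of the QDP \cite{ga2,cfg}, and Lemma \ref{sym} is a special case of a theorem
of Micali \cite{mi}. We prove all of these here, so that the argument
depends only on the PBW theorem and on textbook commutative algebra and
algebraic geometry.

\medskip

Sections \ref{classical} and \ref{quantum} fix the setting, and Section
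\ref{qdp} carries out the three steps. In \cite{cfg} the section $d$ is
assumed to be an Ore element. We do not need this, and in the last section
we give a quantum section for which it fails.

\section{The classical setting} \label{classical}

In this section we collect the geometric facts that we use. The ground field
$\bk$ has characteristic zero.

\subsection{The group}

Let $G$ be an affine algebraic Poisson group with Lie algebra $\fg$, and let
$\fm\subseteq\cO(G)$ be the ideal of the identity $e$. For $f\in\fm$ we write
$\partial f$ for its class in $\fm/\fm^2=\fg^*$. The Lie bialgebra $\fg^*$
has bracket $[\partial f,\partial g]=\partial\{f,g\}$, and its cobracket is
the transpose of the bracket of $\fg$. Since $G$ is smooth, multiplication
gives isomorphisms
\begin{equation} \label{smooth}
  \Sym^n_\bk(\fg^*) \;\cong\; \fm^n/\fm^{n+1} \qquad (n\geq 0).
\end{equation}

\begin{lemma}[cf.~\cite{mi}] \label{sym}
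For $n\geq1$, the multiplication map $\Sym^n_{\cO(G)}(\fm)\onto\fm^n$ is
injective.
\end{lemma}

\begin{proof}
Let $M$ be the source and $T$ the kernel. For $y_i\in\fm$, the element
$y_1\cdots y_k\,(y_{k+1}\odot\cdots\odot y_{k+n})$ of $M$ is symmetric in all
the $y_i$. Thus $\fm^kM/\fm^{k+1}M$ is a quotient of
$\Sym_\bk^{k+n}(\fg^*)$, and by \eqref{smooth} it injects into
$\fm^{k+n}/\fm^{k+n+1}$. Hence $T\subseteq\bigcap_k\fm^kM$, and $T_\fm=0$ by
Krull's intersection theorem. At any other maximal ideal $\fm$ becomes the
unit ideal, so $T$ vanishes there too.
\end{proof}

\subsection{The projective quotient}

Let $H$ be a closed coisotropic subgroup of $G$, with Lie algebra $\fh$, such
that $G/H$ is projective. Fix a character $\lambda$ of $H$ such that the
spaces
\[
  \cO(G/H)_n := \big\{\, f\in\cO(G) \;\big|\; f(gh)=\lambda(h)^nf(g)
  \text{ for } g\in G,\ h\in H \,\big\}
\]
are the spaces of sections of the powers of a very ample line bundle. Set
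$\cO(G/H):=\bigoplus_{n\geq0}\cO(G/H)_n$, and fix $t\in\cO(G/H)_1$ with
$t(e)=1$.

The locus $X_t\subseteq G/H$ where $t\neq0$ is an affine neighbourhood of
$eH$, and $\cO(X_t)$ is the part of degree zero of $\cO(G/H)[t^{-1}]$ (see
\cite{ha}, Lemma II.5.14). Let $\fn\subseteq\cO(X_t)$ be the ideal of $eH$.
The differential of $G\to G/H$ at $e$ is surjective with kernel $\fh$ (see
\cite{bo}, \S 6). Its transpose is therefore an isomorphism
\begin{equation} \label{cotangent}
  \fn/\fn^2 \;\stackrel{\cong}{\lra}\; \fh^\perp , \qquad
  f/t^n \,\mapsto\, \partial f \qquad \big(f\in\cO(G/H)_n\cap\fm\big).
\end{equation}
The factor $t^{-n}$ does not affect the differential, because $f(e)=0$ and
$t(e)=1$.

\section{Quantum sections and quantum homogeneous spaces} \label{quantum}

\subsection{The ground ring}

Set $\h:=q-1$. As in \cite{cfg}, \S 4, we work over the localization $R$ of
$\bk[q,q^{-1}]$ at the ideal $(\h)$. This is a discrete valuation ring, so
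its torsion-free modules are flat. The {\sl specialization} of a module $M$
is $\overline M:=M/\h M$.

All topological terms refer to the $\h$--adic topology, and complete modules
are understood to be separated. If $M$ is torsion-free, then its completion
$\widehat M$ is complete and torsion-free, with the same specialization. We
write $M\hot N$ for the completion of $M\otimes N$.

\begin{remark} \label{lift}
Let $f\colon M\to N$ be a linear map of complete torsion-free modules whose
specialization is injective. If $f(m)\in\h^kN$ with $k\geq1$, then $m=\h m'$
with $f(m')\in\h^{k-1}N$. By induction, $f^{-1}(\h^kN)=\h^kM$ for all $k$. So
$f$ is injective with closed image, and $f(M)\cap\h N=\h f(M)$.
\end{remark}

\subsection{Quantum sections}

We now recall the quantum data from \cite{cfg}, \S 3. Let $A=\cO_q(G)$ be a
torsion-free Hopf algebra over $R$ with $\overline A=\cO(G)$ as Poisson Hopf
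algebras, the bracket on $\overline A$ being induced by $\h^{-1}[\ ,\ ]$. We
write $\bar a\in\cO(G)$ for the class of $a\in A$.

Let $\pi\colon A\onto\cO_q(H)$ be a {\sl quantum coisotropic subgroup}, that
is, a torsion-free quotient coalgebra and left $A$--module which specializes
to $\cO(G)\onto\cO(H)$. Given $d\in A$ with $\bar d=t$, the
{\sl semi-invariants of degree $n$} form the module
\[
  B_n := \big\{\, b\in A \;\big|\;
  (\id\otimes\pi)\Delta(b)=b\otimes\pi(d^n) \,\big\} .
\]

\begin{lemma}[cf.~\cite{cfg}, \S 3.3] \label{semi}
$B_n\cap\h A=\h B_n$ \ and \ $\Delta(B_n)\subseteq A\otimes B_n$.
\end{lemma}

\begin{proof}
The module $B_n$ is the kernel of the map
$\psi(a):=(\id\otimes\pi)\Delta(a)-a\otimes\pi(d^n)$. The target of $\psi$ is
torsion-free, which gives the first claim. Coassociativity gives
$(\id\otimes\psi)\Delta=(\Delta\otimes\id)\psi$. So $\Delta(B_n)$ lies in
$\Ker(\id\otimes\psi)$, which is $A\otimes B_n$ because $A$ is flat.
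\end{proof}

\begin{definition} \label{qphs}
The element $d$ is a {\sl quantum section} if $d\in B_1$ and
$B_rB_s\subseteq B_{r+s}$ for all $r,s$. The graded algebra
$B=\cO_q(G/H):=\bigoplus_{n\geq0}B_n$ is a {\sl quantum projective
homogeneous space} if, in addition, each embedding
$\overline{B_n}\hookrightarrow\cO(G)$ has image $\cO(G/H)_n$.
\end{definition}

From now on we assume these conditions, so $\overline B=\cO(G/H)$. Applying
$\id\otimes\ep$ to the identity $(\id\otimes\pi)\Delta(d)=d\otimes\pi(d)$
gives $d=\ep(d)\,d$. Hence $\ep(d)=1$.

\subsection{The quantum affine chart}

Let $A[d^{-1}]$ be the algebra obtained from $A$ by freely adjoining an
inverse of $d$ and dividing out the $R$--torsion. Any morphism from $A$ to a
torsion-free algebra which makes $d$ invertible extends uniquely to
$A[d^{-1}]$. In particular, $\ep$ extends. When $d$ is an Ore element,
$A[d^{-1}]$ is the Ore localization, since the latter is flat over $A$ and so
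has no $R$--torsion.

For $n\in\Z$, let $C_n\subseteq A[d^{-1}]$ be the span of all products of
total degree $n$ whose factors are homogeneous elements of $B$ or copies of
$d^{-1}$, where $\deg d^{-1}=-1$. The algebra
\[
  C=\cO_q^{\,\mathit{loc}}(G/H):=C_0
\]
is the projective localization of \cite{cfg}, \S 4.1. We only need an upper
bound for its specialization.

\begin{lemma} \label{chart}
There is a surjective algebra morphism $\cO(X_t)\onto\overline C$ which sends
$\bar b/t^n$ to the class of $b\,d^{-n}$, for all $b\in B_n$.
\end{lemma}

\begin{proof}
The external direct sum $D:=\bigoplus_{n\in\Z}C_n$ is a graded algebra,
generated by $d^{-1}$ and the image of $B$. The graded morphism
$\cO(G/H)=\overline B\to\overline D$ sends $t$ to a unit. So it extends to a
graded morphism $\cO(G/H)[t^{-1}]\to\overline D$, whose image contains all
the generators. Now take the part of degree zero.
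\end{proof}

\section{The Quantum Duality Principle} \label{qdp}

\subsection{The QDP functor}

Let $E$ be a torsion-free $R$--algebra such that $\overline E$ is commutative,
and let $\ep\colon E\to R$ be an algebra morphism, with kernel $J_E$. Both
$A$ and $C$ are of this kind, the latter by Lemma \ref{chart}.

\begin{definition}
$E^\vee$ is the unital $R$--subalgebra of $E[\h^{-1}]$ generated by
$\h^{-1}J_E$.
\end{definition}

Since $E=R\oplus J_E$, we have
\begin{equation} \label{counit}
  x \,\in\, \ep(x)+\h E^\vee \qquad \text{for all } x\in E .
\end{equation}
The augmentation ideal of $\overline E$ is $J_E/\h J_E$, and the
corresponding cotangent space is
\[
  \fl(E) := J_E\big/\big(J_E^2+\h J_E\big).
\]
As $[J_E,J_E]\subseteq J_E\cap\h E=\h J_E$, the formula $\h^{-1}[x,y]$ defines
a Lie bracket on $J_E$. It descends to $\fl(E)$ by the Leibniz rule. In
particular, $\fl(A)$ is the Lie algebra $\fg^*$.

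\begin{lemma} \label{onto}
The map $J_E\to E^\vee$, $x\mapsto\h^{-1}x$, induces a surjective algebra
morphism $\sigma_E\colon U(\fl(E))\onto\overline{E^\vee}$.
\end{lemma}

\begin{proof}
This map preserves Lie brackets, it sends $J_E^2+\h J_E$ into $\h E^\vee$,
and its image generates $E^\vee$.
\end{proof}

\subsection{The QDP for the group}

The next result is due to Drinfeld and Gavarini \cite{dr,ga2}, and it is
presupposed by the statement of the main theorem. We give a proof which needs
no completion. A similar computation of filtrations, for Lagrangian
submanifolds, appears in \cite{ks}, \S 7.1.

\begin{proposition} \label{group}
$A^\vee$ is a Hopf algebra, and
$\sigma_A\colon U(\fg^*)\to\overline{A^\vee}$ is an isomorphism of co-Poisson
Hopf algebras.
\end{proposition}

\begin{proof}
Let $I:=J_A+\h R$ be the preimage of $\fm$ in $A$, and put $I^0:=A$. For
$n\geq1$, the left $A$--module $I^n/\h I^{n-1}$ is killed by $\h$, so it is an
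$\cO(G)$--module. For $a_i\in I$, the class of $a_1\cdots a_n$ in this module
depends only on the $\bar a_i$. It is $\cO(G)$--linear in $\bar a_1$, and it
is symmetric because $[I,I]\subseteq\h I$. Thus the map of Lemma \ref{sym}
factors as
\[
  \Sym^n_{\cO(G)}(\fm) \;\onto\; I^n/\h I^{n-1} \;\lra\; \fm^n .
\]
The second arrow is then injective, that is, $I^n\cap\h A=\h I^{n-1}$.

Now $A^\vee$ is the increasing union of the modules $\h^{-k}I^k$. If
$a\in A\cap\h^nA^\vee$, then $\h^{k-n}a\in I^k$ for some $k\geq n$. Cancelling
one factor $\h$ at a time, we get
\begin{equation} \label{filtration}
  A\cap\h^nA^\vee \,\subseteq\, I^n .
\end{equation}

Choose $x_1,\dots,x_N\in J_A$ lifting a basis $\xi_1,\dots,\xi_N$ of $\fg^*$.
Write a non-zero $u\in U(\fg^*)$ in ordered monomials as
$u=\sum_{|\alpha|\leq n}c_\alpha\,\xi^\alpha$, where $c_\alpha\in\bk$ is
non-zero for some $\alpha$ with $|\alpha|=n$. Then $\sigma_A(u)$ is the class
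of $\h^{-n}a$, where $a:=\sum c_\alpha\,\h^{n-|\alpha|}x^\alpha\in A$. If
$\sigma_A(u)=0$, then $a\in I^{n+1}$ by \eqref{filtration}. So
$\sum_{|\alpha|=n}c_\alpha\,\bar x^\alpha\in\fm^{n+1}$, contrary to
\eqref{smooth}. Hence $\sigma_A$ is bijective.

Finally, for $x\in J_A$ we have
$\Delta(x)=x\otimes1+1\otimes x+\sum x'\otimes x''$ with $x',x''\in J_A$, so
\[
  \Delta(\h^{-1}x) \,=\, \h^{-1}x\otimes1+1\otimes\h^{-1}x
  +\h\,{\textstyle\sum}\,\h^{-1}x'\otimes\h^{-1}x'' .
\]
Since the antipode preserves $J_A$, it follows that $A^\vee$ is a Hopf
algebra. The formula also shows that $\h^{-1}x$ is primitive modulo $\h$, and
that its cobracket, induced by $\h^{-1}(\Delta-\Delta^{\mathrm{op}})$, is
$\sum(\partial\bar x'\otimes\partial\bar x''
-\partial\bar x''\otimes\partial\bar x')$. This is the cobracket of
$\partial\bar x$ in $\fg^*$.
\end{proof}

\subsection{The QDP for the projective quotient}

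The two algebras in the main theorem are the completions
\[
  \UU=\widehat{\cO_q}(G)^\vee:=\widehat{A^\vee}, \qquad\qquad
  \VV=\widehat{\cO_q}(G/H)^\vee:=\widehat{C^\vee} .
\]
We identify $\overline\UU$ with $U(\fg^*)$ through $\sigma_A$, and we extend
the coproduct by continuity to $\Delta\colon\UU\to\UU\hot\UU$.

By \eqref{counit}, the image of $d$ in $\UU$ lies in $1+\h\UU$, so it is
invertible. Hence $A\to\UU$ extends to $A[d^{-1}]\to\UU$. Modulo $\h$, this
morphism agrees with $\ep$ on $A$ and on $d^{-1}$, and therefore everywhere.
So it sends $J_C$ into $\h\UU$. Dividing by $\h$ and completing, we obtain the
natural algebra morphism
\[
  \iota\colon\VV\lra\UU .
\]

\begin{proposition} \label{limit}
The specialization $\bar\iota\colon\overline\VV\to U(\fg^*)$ is injective,
with image $U(\fh^\perp)$. Moreover, the elements
\begin{equation} \label{generators}
  \h^{-1}\,b\,d^{-n} \qquad \big(n\geq0,\ b\in B_n\cap J_A\big)
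\end{equation}
generate a dense subalgebra of\/ $\VV$.
\end{proposition}

\begin{proof}
The morphism of Lemma \ref{chart} carries evaluation at $eH$ to the
specialization of $\ep$. So it induces a surjection
$\varphi\colon\fn/\fn^2\onto\fl(C)$. Every element of $\fn$ has the form
$\bar b/t^n$ with $b\in B_n$ and $\ep(b)\in\h R$. Replacing $b$ by
$b-\ep(b)\,d^n$, we can assume that $b\in J_A$. Thus every element of $\fl(C)$
is the class of some $b\,d^{-n}$ with $b\in B_n\cap J_A$. By Lemma \ref{onto},
the elements \eqref{generators} generate $\overline\VV=\overline{C^\vee}$,
which proves the second claim.

For the first claim, consider the composite
\[
  \theta\colon\; U(\fl(C)) \;\stackrel{\sigma_C}{\onto}\; \overline\VV
  \;\stackrel{\bar\iota}{\lra}\; U(\fg^*) .
\]
Let $b\in B_n\cap J_A$. In $\UU$ we have $d^{-n}\equiv1$ modulo $\h$, so
\begin{equation} \label{symbol}
  \iota\big(\h^{-1}b\,d^{-n}\big)=(\h^{-1}b)\,d^{-n}
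  \quad\text{specializes to}\quad \partial\bar b .
\end{equation}
This says that $\theta\circ\varphi$ is the isomorphism \eqref{cotangent}. As
$\varphi$ is surjective, $\theta$ maps $\fl(C)$ bijectively onto $\fh^\perp$.
It preserves brackets, being an algebra morphism. By the PBW theorem,
$\theta$ is injective with image $U(\fh^\perp)$. As $\sigma_C$ is surjective,
the same is true of $\bar\iota$.
\end{proof}

Remark \ref{lift} now applies to $\iota$. It also applies to
$\id\hot\iota$, whose specialization is a tensor product of injective maps
over $\bk$. We can therefore regard $\VV$ as a closed subalgebra of $\UU$, and
$\WW:=\UU\hot\VV$ as a closed subalgebra of $\UU\hot\UU$.

\begin{proposition} \label{coideal}
$\Delta(\VV)\subseteq\WW$.
\end{proposition}

\begin{proof}
For $b\in B_n$, set
\[
  \rho(b) \,:=\, \Delta(b)\,(1\otimes d^{-n}) \,=\,
  {\textstyle\sum}\, b_{(1)}\otimes b_{(2)}\,d^{-n} .
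\]
By Lemma \ref{semi} we can take $b_{(2)}\in B_n$, so that
$b_{(2)}\,d^{-n}\in C$. Applying \eqref{counit} in each tensor factor, we get
$\rho(b)\in\ep(b)+\h\WW$. In particular $\rho(d^n)\in1+\h\WW$ is invertible in
$\WW$. If $\ep(b)=0$, then
\[
  \Delta\big(b\,d^{-n}\big) \,=\, \Delta(b)\,\Delta(d^n)^{-1}
  \,=\, \rho(b)\,\rho(d^n)^{-1} \,\in\, \h\WW .
\]
Since $\UU\hot\UU$ is torsion-free, the closed subalgebra $\Delta^{-1}(\WW)$
contains all the elements \eqref{generators}. Hence it contains $\VV$.
\end{proof}

We have reached the main theorem of \cite{cfg}.

\begin{theorem} \label{main}
Let $\cO_q(G/H)$ be a quantum projective homogeneous space. Then $\iota$
embeds $\VV=\widehat{\cO_q}(G/H)^\vee$ in $\UU=\widehat{\cO_q}(G)^\vee$ as a
closed subalgebra, and:

\smallskip

(a) \ $\VV\cap(q-1)\,\UU=(q-1)\,\VV$;

\smallskip

(b) \ $\VV/(q-1)\,\VV=U(\fh^\perp)$ inside $\UU/(q-1)\,\UU=U(\fg^*)$;

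\smallskip

(c) \ $\Delta(\VV)\subseteq\UU\hot\VV$.

\smallskip

\noindent
Thus $\VV$ quantizes $U(\fh^\perp)$ as a subalgebra and left coideal of\/
$U(\fg^*)$, that is, it is an infinitesimal quantization of
$H^\perp\subseteq G^*$.
\end{theorem}

\begin{proof}
The embedding, {\it (a)} and {\it (b)} follow from Proposition \ref{limit}
and Remark \ref{lift}. Claim {\it (c)} is Proposition \ref{coideal}.
\end{proof}

\begin{remark}
Two hypotheses of \cite{cfg} were not used. One is that $d$ be an Ore element
of $A$. The other is the separation condition
$\bigcap_nI^n=\bigcap_n\h^nA$, which is part of the definition of $\cO_q(G)$
there.
\end{remark}

\section{Examples: quantum Grassmannians}

\subsection{The Pl\"ucker section}

Let $A$ be the standard quantum function algebra of $GL_m$, with generators
$x_{ij}$. Let $\cO_q(H)$ be its Hopf algebra quotient by the $x_{ij}$ with
$j\leq r<i$, so that $G/H$ is the Grassmannian of $r$--planes. It is shown in
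\cite{cfg}, \S 5.1, that the principal quantum minor $d$ of size $r$ satisfies
Definition \ref{qphs}, and that $B_1$ contains all quantum minors on the
columns $1,\dots,r$.

For $j\leq r<i$, let $D_{ij}\in B_1$ be the minor on the rows
$1,\dots,\widehat{j},\dots,r,i$. Expanding the classical minor at the identity
gives $\partial\bar D_{ij}=(-1)^{r-j}\,\partial\bar x_{ij}$. By
\eqref{symbol}, the elements $\h^{-1}(-q)^{r-j}D_{ij}\,d^{-1}$ specialize to
the basis $\{\partial\bar x_{ij}\}_{j\leq r<i}$ of $\fh^\perp$. So they
generate $\VV$ topologically, in agreement with \cite{cfg,fg}.

\subsection{A section which is not an Ore element}

The Ore condition does not follow from Definition \ref{qphs}. Take $m=2$,
$r=1$ and $d:=x_{11}+x_{21}$. Here $\pi$ is an algebra morphism and
$\pi(d)=\pi(x_{11})$, so $d$ defines the same modules $B_n$ as $x_{11}$. Since
$d\in B_1$, Definition \ref{qphs} is satisfied and Theorem \ref{main} applies.

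Modulo $x_{12}$, the commutation relations of $A$ become
\[
  x_{11}x_{21}=q\,x_{21}x_{11}, \qquad x_{21}x_{22}=q\,x_{22}x_{21},
  \qquad x_{11}x_{22}=x_{22}x_{11},
\]
and the quantum determinant becomes $x_{11}x_{22}$. So $A$ acts from the right
on the free $R$--module with basis $\{v_k\}_{k\in\Z}$ by
\[
  v_k\,x_{11}=v_{k+1}, \quad v_k\,x_{12}=0, \quad
  v_k\,x_{21}=-q^k\,v_{k+1}, \quad v_k\,x_{22}=v_{k-1}.
\]
Then $v_k\,d=(1-q^k)\,v_{k+1}$. Hence $v_0\,d=0$, whereas
$v_0\,x_{11}\,d^n=v_1\,d^n\neq0$ for all $n\geq0$. It follows that no element
$x_{11}\,d^n$ lies in $dA$, so the powers of $d$ do not satisfy the right Ore
condition.

\end{document}
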